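# SIR epidemics with rewiring on the configuration model: final size, order of the transition and critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the SIR-ω epidemic, susceptible individuals cut their links to infected neighbours and may reconnect them at random. We prove that on the configuration model this epidemic is governed by an explicit five-dimensional differential equation. We obtain the final size of a major outbreak under a nondegeneracy condition, a necessary and sufficient condition for the final size to jump at the threshold, and the outbreak probability in the critical window. On Erdős–Rényi graphs the nondegeneracy condition always holds. This proves the final size conjecture of Ball and Britton for one initial infective, and a conjecture of Chen, Hou, Ma and Yao.

## 1. Introduction

### 1.1 The model

Take the configuration multigraph with degrees $d_1,\dots,d_n$, and infect one uniformly chosen vertex. Infected vertices recover at rate $\gamma\ge0$. Each susceptible–infected (S–I) edge transmits at rate $\lambda$ and breaks at rate $\omega$. With probability $\alpha$ a broken edge is *rewired*: its infected end moves to a uniformly chosen vertex. Otherwise the edge is deleted. We assume $\omega+\gamma>0$.

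This is the SIR-ω model of [3]. The case $\alpha=1$ is called evoSIR, and the case $\alpha=1$, $\gamma=0$ is called evoSI. Our results also hold if the initial graph is conditioned to be simple, and if the new endpoint is chosen among the $n-2$ vertices not on the edge.

Throughout we assume:

**(D)** The empirical degree law converges to a law $(p_d)$, $\sum_v d_v^4=O(n)$, and $\max_v d_v=n^{o(1)}$.

Let $G$ be the generating function of $(p_d)$ and $\mu_j$ its factorial moments. Put $m=\mu_1$ and $\nu=\mu_2/\mu_1$, and assume $\nu>1$. Write
$$a=\alpha\omega,\quad K=\lambda+\omega+\gamma,\quad b=a/\lambda,\quad k=K/\lambda,\quad \beta=\nu-k,\quad \chi=\mathbf 1_{\{\gamma=0\}}.$$
The epidemic threshold is $\lambda_c=(\omega+\gamma)/(\nu-1)$, where $\beta=0$. Let $\Lambda_n$ be the number of vertices ever infected, and call $\mathcal O_n=\{\Lambda_n\ge n^{3/4}\}$ a *major outbreak*.

### 1.2 Previous results

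Jiang, Kassem, York, Junge and Durrett [11] observed in simulations that the size of a major outbreak can jump at $\lambda_c$.

*Erdős–Rényi graphs.* Ball and Britton [2] found the limiting differential equation, the final size when $\gamma=0$, and a sufficient condition for a jump. For $\gamma>0$ they conjectured the final size [2, Conjecture 2.1]. Chen, Hou and Yao [5] proved that the condition for a jump is also necessary. They proved the final size conjecture when there is no jump, and left the other case open.

*Configuration model.* Durrett and Yao [6] bounded evoSI between two auxiliary processes. They showed that the sign of $3(\mu_2-\mu_1)-\mu_3/\mu_1$ decides whether there is a jump, when this quantity is nonzero. Their bounds do not identify the final size. No corresponding result was known with recovery, and [5, Remark 2.1] calls the extension of the Erdős–Rényi construction a difficult problem.

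*Criticality.* For evoSI at $\lambda=\lambda_c$, Chen, Hou, Ma and Yao [4] proved that a linear-size outbreak has probability $\sim Cn^{-1/3}$ or $o(n^{-1/3})$, according to the same sign. They conjectured this dichotomy for SIR-ω on Erdős–Rényi graphs.

### 1.3 The limit equation

For $z=(x,\xi)$, with $G$ and its derivatives evaluated at $1-x$, define
$$s=e^{-\xi}G,\qquad \sigma=e^{-\xi}\binom{G'}{G},\qquad H=e^{-\xi}\begin{pmatrix}G''&G'\\G'&G\end{pmatrix},\qquad A=\begin{pmatrix}1/m&bx\\bx&2b\xi\end{pmatrix},\qquad M=AH.$$
Thus $ds=-\sigma\cdot dz$ and $d\sigma=-H\,dz$. With $q=(\varphi,\psi)$, the equation is
$$z'=\lambda q,\qquad q'=\lambda\,(M(z)-k+bi)\,q,\qquad i'=\lambda\,\sigma(z)\cdot q-\gamma i.\tag{1}$$
Here $s$ and $i$ will be the susceptible and infected fractions. The variable $x$ measures a vertex's exposure through its original half-edges, and $\xi$ its exposure through edges that others have rewired to it.

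An *outbreak orbit* is a nonzero solution of (1) on a half-line $(-\infty,t_0]$, with $x<1$ and $q\ge0$, that tends to $0$ as $t\to-\infty$. We show that for $\lambda>\lambda_c$ it exists, is unique up to a time shift, and extends to all times. Along it $z$ increases to a limit $z^*$. Put
$$\tau(\lambda)=1-s(z^*),\qquad \Gamma(z)=\operatorname{spr}M(z)-k+\chi b\,(1-s(z)),$$
where spr is the spectral radius. Always $\Gamma(z^*)\le0$. Call $\lambda$ *nondegenerate* if $\Gamma(z^*)<0$, that is, if the final state is strictly subcritical.

### 1.4 Results

Consider the Galton–Watson tree that is the local limit of the graph. Let $p_{\rm out}(\lambda)$ be the survival probability of the epidemic on this tree when broken edges are deleted.

**Theorem 1 (final size).** Fix $\lambda>\lambda_c$. Then $\mathbb P(\mathcal O_n)\to p_{\rm out}(\lambda)>0$, and $\Lambda_n\mathbf 1_{\mathcal O_n^c}$ is tight. Conditionally on $\mathcal O_n$:

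- after a random time shift, the susceptible and infected fractions converge to $(s(z),i)$, locally uniformly in probability;
- $\Lambda_n/n\ge\tau(\lambda)-o_{\mathbb P}(1)$;
- if $\lambda$ is nondegenerate, then $\Lambda_n/n\to\tau(\lambda)$ in probability.

For evoSI, Lemma 6 below shows that $z^*$ solves the explicit equations
$$1-x=\sigma_1/m+bxs,\qquad \xi=b\,(1-s-x\sigma_1-2\xi s).$$

Next define
$$\boxed{\ \Delta=(2+\chi)\,\frac{\alpha\omega}{\omega+\gamma}\,(\mu_2-\mu_1)-\frac{\mu_3}{\mu_1}.\ }$$
To cover the case $\Delta=0$ too, let $\rho_0=(\operatorname{spr}M-M_{11})/M_{12}$, so that $(1,\rho_0)$ is the Perron eigenvector of $M$. At $\lambda=\lambda_c$, solve $\xi_0'(x)=\rho_0(x,\xi_0)$ with $\xi_0(0)=0$, and put $f(x)=\Gamma(x,\xi_0(x))$.

**Theorem 2 (order of the transition).** We have $f(0)=0$ and $f'(0)=\Delta$. Suppose that $\Delta\ne0$ or that $(p_d)$ has an exponential moment. Then $f(x)\sim\Delta_jx^j$ as $x\downarrow0$, for some integer $j\ge1$ and some $\Delta_j\ne0$.

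(a) If $\Delta_j>0$, in particular if $\Delta>0$, the transition is discontinuous. The outbreak orbit exists at $\lambda_c$ itself, and $\liminf_{\lambda\downarrow\lambda_c}\tau(\lambda)\ge\tau(\lambda_c)>0$. If $\lambda_c$ is nondegenerate, the jump equals $\tau(\lambda_c)$.

(b) If $\Delta_j<0$, in particular if $\Delta<0$, the transition is continuous. All $\lambda$ slightly above $\lambda_c$ are nondegenerate, and
$$\tau(\lambda)\sim m\big((j+1)\beta/|\Delta_j|\big)^{1/j}\qquad(\lambda\downarrow\lambda_c).$$

For the critical window, let $\mathsf B$ be standard Brownian motion. By Groeneboom's formula (see [8, Theorem 3.1(i)]),
$$\kappa(r):=\lim_{y\downarrow0}\frac{\mathbb P(y+2rt+t^2+\mathsf B_t>0\ \ \forall t\ge0)}{y}=\frac{e^{2r^3/3}}{4^{1/3}\pi}\int_{\mathbb R}\frac{e^{-\mathrm irv}\,dv}{\operatorname{Ai}(\mathrm i2^{-1/3}v)}.$$
This function is continuous and positive. Put $V=\dfrac{\mu_3}{m}\cdot\dfrac{2K}{2K-\gamma}$, evaluated at $\lambda_c$.

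**Theorem 3 (critical window).** Let $\nu_n=\sum d_v(d_v-1)/\sum d_v$. Suppose that $\lambda=\lambda_n$ satisfies
$$n^{1/3}\Big(\frac{\lambda_n\nu_n}{\lambda_n+\omega+\gamma}-1\Big)\to w\in\mathbb R.$$

(a) If $\Delta>0$, then for every $0<\varepsilon<\tau(\lambda_c)$,
$$\lim n^{1/3}\,\mathbb P(\Lambda_n>\varepsilon n)=\lim n^{1/3}\,\mathbb P(\mathcal O_n)=\Big(\frac{m^2\Delta}{2V^2}\Big)^{1/3}\kappa\Big(\nu w\Big(\frac m{4\Delta V}\Big)^{1/3}\Big).$$
If $\lambda_c$ is nondegenerate, then $\Lambda_n/n\to\tau(\lambda_c)$ in probability given $\mathcal O_n$.

(b) If $\Delta<0$, or if $\Delta=0$ and $w\le0$, then $\mathbb P(\mathcal O_n)=o(n^{-1/3})$.

**Corollary 4 (Erdős–Rényi graphs).** Consider $G(n,\mu/n)$ with $\mu>1$, and let $(p_d)$ be Poisson$(\mu)$.

(a) For every $\lambda>\lambda_c$, $\Lambda_n/n\to\tau(\lambda)$ in probability given $\mathcal O_n$.

(b) Let $\lambda=\lambda_c$. If $\Delta>0$, then $\mathbb P(\mathcal O_n)\sim(\mu^2\Delta/2V^2)^{1/3}\kappa(0)\,n^{-1/3}$, and $\Lambda_n/n\to\tau(\lambda_c)>0$ in probability given $\mathcal O_n$. Otherwise $\mathbb P(\mathcal O_n)=o(n^{-1/3})$.

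Part (a) is Conjecture 2.1(b) of [2], in the formulation of [5]. For $\gamma>0$, the condition $\Delta>0$ reads $\mu(\omega(2\alpha-1)-\gamma)>2\alpha\omega$. So part (b) proves the conjecture of [4].

General degree laws also produce a phenomenon that cannot occur on Erdős–Rényi graphs.

**Proposition 5.** There are parameters, and degree laws with exponential moments, for which the transition at $\lambda_c$ is continuous but $\tau$ is discontinuous at some $\lambda>\lambda_c$.

Such a $\lambda$ is degenerate. At degenerate values we prove only the lower bound on $\Lambda_n$. Note also that (D) is weaker than the hypotheses of [4], but does not include all the i.i.d. degrees with finite fifth moment allowed in [6].

**Method and credit.** The main observation is that edge ends at susceptible vertices fall into just two exchangeable classes. This gives closed equations for the process itself, so no bounding processes are needed. Revealing the graph along with the epidemic, and the time change, follow [10]. The variable $1-x$ is that of Volz and Miller [15], and anonymous rewired edges appear in [2]. The stages in the proof of Theorem 3 follow the picture in [4], which goes back to [1, 14]. Centre manifolds were applied to explosive transitions of deterministic models in [13].

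Below, $C$ and $\eta$ denote large and small positive constants that may change from line to line.

## 2. The differential equation

Put $F(z)=(1,\,b(1-s))-z-A\sigma$. Then $F(0)=0$.

**Lemma 6.** Consider a path $(z,q,i)$ issuing from $z=q=0$. Suppose that $x<1$ is strictly increasing, $\xi$ is nondecreasing, $q\ge0$, $0\le i\le1-s$, and $dq=(M-k+bi)\,dz$. Then $q\le F(z)$, with equality for evoSI when $i=1-s$. In particular $\varphi\le1-x$ and $\xi+\psi\le b$. If $x\to1$, then $s\to0$ and $\Gamma$ has a negative limit.

*Proof.* Differentiation gives $dF=(M-1-bs)\,dz$. Hence
$$d(F-q)=(k-1-b(i+s))\,dz.$$
This is nonnegative because $k-1\ge b$, and it vanishes for evoSI when $i=1-s$.

Suppose $x\to1$. The function $F_1-\varphi$ is nondecreasing, starts at $0$, and is at most $1-x-\sigma_1/m-bxs$. So it vanishes identically. This forces $k-1=b$, that is, $\gamma=0$ and $\alpha=1$. It also forces $\sigma\to0$, so $p_0=p_1=0$. Then $\Gamma\to2p_2e^{-\lim\xi}/m-1$, which is negative because $\nu>1$. ∎

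**The function $f$.** At $z=0$ we have $M=\begin{pmatrix}\nu&1\\0&0\end{pmatrix}$, with left and right Perron vectors $(1,1/\nu)$ and $(1,0)$. Thus $\Gamma(0)=\beta$, $\rho_0(0)=0$, and
$$\partial_x\Gamma(0)=\partial_xM_{11}+\nu^{-1}\partial_xM_{21}+\chi bm=(2+\chi)bm-\mu_3/m.$$
At $\lambda_c$ this gives $f(0)=0$ and $f'(0)=\Delta$.

Suppose $\Delta=0$ and $(p_d)$ has an exponential moment. Then $a>0$, so the Perron eigenvalue of $M$ is simple on $[0,1)\times[0,\infty)$. Hence $\xi_0$ and $f$ are analytic on their maximal interval, including at $0$. If $f\equiv0$, Lemma 6 applies to the curve $(x,\xi_0(x))$ with $q\equiv0$ and $i=\chi(1-s)$. It shows that $\xi_0\le b$, so the curve extends to $[0,1)$, and that $f(1-)<0$. This is a contradiction. Hence $f\sim\Delta_jx^j$ with $\Delta_j\neq0$.

**Proposition 7.** For $\lambda\ge\lambda_c$ there is at most one outbreak orbit, up to a time shift. It extends to all times with $x<1$, and converges to $(z^*,0,i^*)$, where $i^*=\chi(1-s(z^*))$ and $\Gamma(z^*)\le0$. It exists for $\lambda>\lambda_c$, and for $\lambda=\lambda_c$ if $\Delta_j>0$. On this set of $\lambda$, the function $\tau$ is lower semicontinuous, and it is continuous at nondegenerate points.

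*Proof. Step 1: global behaviour.* The equation for $q$ is linear in $q$, and $M\ge0$. So $q$ stays nonnegative and never vanishes. Since $M_{12}>0$, we have $\varphi>0$. From $i'=-s'-\gamma i$ we get $0\le i\le1-s$, with $i=1-s$ if $\gamma=0$.

By Lemma 6 the orbit is bounded and $x'\le\lambda(1-x)$, so it is global. As $q$ is integrable with bounded derivative, $q\to0$. Hence $i\to i^*$.

Suppose $\Gamma(z^*)>0$. Then $x^*<1$ by Lemma 6. The matrix $M(z^*)$ is positive, or (if $a=0$) has a positive first row and a zero second row. In both cases it has a positive left Perron vector $\mathbf c$. Then $\mathbf c\cdot q$ is eventually increasing, contradicting $q\to0$.

*Step 2: uniqueness.* The ratio $r=\psi/\varphi$ solves
$$r'=\lambda\big(M_{21}+(M_{22}-M_{11})r-M_{12}r^2\big).\tag2$$
For small $z$ we have $M_{21}\le C|z|$, $M_{11}-M_{22}\ge\eta$ and $M_{12}\ge\eta$. If $r>C|z|/\eta$ at such a time, then $r'\le-\lambda\eta r^2$ at all earlier times. So $r$ would blow up in finite backward time, which is impossible. Thus
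$$0\le r\le C|z|\quad\text{while }|z|\text{ is small}.\tag3$$

Extend $G$ to a $C^4$ function beyond $1$. Write (1) in the variables $(x,\xi,\varphi,\lambda,r,i)$, with $\lambda'=0$. If $\gamma=0$, substitute $i=1-s$ and omit $i$. The equations are (2) and
$$x'=\lambda\varphi,\quad \xi'=\lambda\varphi r,\quad \varphi'=\lambda\varphi(M_{11}+M_{12}r-k+bi),\quad i'=\lambda\varphi(\sigma_1+\sigma_2r)-\gamma i.$$
Consider the equilibrium $(0,0,0,\lambda_0,0,0)$ with $\lambda_0\ge\lambda_c$. The $r$ and $i$ axes span its stable subspace, with eigenvalues $-\lambda_0\nu$ and $-\gamma$. The other eigenvalues are $0$ and $\lambda_0\beta\ge0$.

We use the centre-unstable manifold theorem [12]. Near an equilibrium of a $C^2$ vector field there is a locally invariant $C^1$ manifold, tangent to the centre-unstable subspace, which contains every orbit that stays sufficiently close for all negative times. Here it is a graph $(r,i)=(\rho,\iota)(x,\xi,\varphi,\lambda)$, where we set $\iota=1-s$ if $\gamma=0$.

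Put $\Phi=M_{11}+M_{12}\rho-k+b\iota$. The graph contains all nearby equilibria, so
$$\rho=\rho_0(z)\quad\text{and}\quad\Phi=\Gamma(z)\qquad\text{when }\varphi=0.\tag4$$
By (3), the initial part of any outbreak orbit lies in the graph. Parametrised by $x$, it therefore solves
$$\frac{d\xi}{dx}=\rho(x,\xi,\varphi,\lambda),\qquad\frac{d\varphi}{dx}=\Phi(x,\xi,\varphi,\lambda),\qquad\xi(0)=\varphi(0)=0.\tag5$$
This is a nonsingular $C^1$ system, so the orbit is unique.

*Step 3: existence.* Suppose the solution of (5) has $\varphi>0$ for small $x>0$. Setting $dt=dx/(\lambda\varphi)$ gives a solution of (1) that tends to $0$ at $-\infty$. Since $\xi=O(x^2)$, we have $M_{21}\ge0$ for small $x$. By (2), a negative value of $r$ would then grow exponentially in backward time. So $r\ge0$, and we have an outbreak orbit.

For $\lambda>\lambda_c$ this applies, because $\partial_x\varphi(0)=\beta>0$.

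At $\lambda_c$, (4) gives $|\xi-\xi_0|\le C\int_0^x|\varphi|$ and $\partial_x\varphi=f+O(|\varphi|+|\xi-\xi_0|)$. By Gronwall's inequality, $\partial_x\varphi=f+O(x^{j+1})$. Moreover $\partial_\lambda\partial_x\varphi$ is continuous, and equals $d\beta/d\lambda>0$ at $x=0$. Hence, as $x\downarrow0$ and $\lambda\downarrow\lambda_c$,
$$\partial_x\varphi(x,\lambda)=(1+o(1))\,\Delta_jx^j+(1+o(1))\,\beta.\tag6$$
This gives existence at $\lambda_c$ when $\Delta_j>0$.

*Step 4: dependence on $\lambda$.* By (5) and (6), the point of the orbit at a small fixed value of $x$ depends continuously on $\lambda$. So does every later compact piece. Thus $\tau=\sup_t(1-s)$ is lower semicontinuous. This also gives continuity when $x^*=1$, since then $\tau=1$.

Suppose $x^*<1$ and $\Gamma(z^*)<0$. There is a positive row vector $\mathbf c$ with $\mathbf c(M(z)-k+bi)\le-\eta\mathbf c$ for $z$ near $z^*$, $i\le i^*+\eta$ and nearby $\lambda$. In this region $(\mathbf c\cdot q)'\le-\eta\,\mathbf c\cdot z'$ and $i'\le-s'$. An orbit that comes within $\delta$ of $(z^*,0,i^*)$ therefore ends within $C\delta$ of $z^*$. ∎

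**Proof of Theorem 2.** The claims about $f$ were proved above, and (a) follows from Proposition 7. For (b), integrate (6). As $\lambda\downarrow\lambda_c$, the first positive zero $x^*$ of $\varphi$ satisfies $(x^*)^j\sim(j+1)\beta/|\Delta_j|$. By (4) and (6), $\Gamma(z^*)=\partial_x\varphi(x^*)\sim-j\beta<0$. Finally $\xi^*=o(x^*)$, so $\tau\sim mx^*$. ∎

**Proof of Proposition 5.** Fix parameters and a Poisson law $p^0$ with $\Delta^0>0$. Let $p=(1-d^{-5/2})p^0+d^{-5/2}\delta_d$. As $d\to\infty$, $G\to G^0$ in $C^2[0,1]$. So $\lambda_c\to\lambda_c^0$, and $\Gamma\to\Gamma^0$ locally uniformly in $(z,\lambda)$. But $\mu_3\to\infty$, so $\Delta<0$ for large $d$.

The constants in (3) are uniform for large $d$ and $\lambda$ near $\lambda_c^0$. So all these orbits satisfy $\xi\le Cx^2$ for small $x$. Choose a small $x_1>0$, and $\lambda_1>\lambda_c^0$, such that
$$\Gamma^0\ge\Delta^0x/2+\eta(\lambda-\lambda_c^0)\quad\text{on }\mathcal K=\{0\le x\le2x_1,\ 0\le\xi\le Cx^2\},\quad\lambda\in[\lambda_c^0,\lambda_1].$$
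For large $d$, it follows that $\Gamma>0$ on $\mathcal K$ at $\lambda_1$, and that $\Gamma>0$ on $\mathcal K\cap\{x\ge x_1\}$ for all $\lambda\in[\lambda_c,\lambda_1]$.

Since $\Gamma(z^*)\le0$, we get $x^*(\lambda_1)>2x_1$, and $x^*(\lambda)\notin[x_1,2x_1]$ on $(\lambda_c,\lambda_1]$. But $x^*\to0$ as $\lambda\downarrow\lambda_c$. As $1-s=mx+O(x^2)$ uniformly on $\mathcal K$, the function $\tau$ takes values on both sides of $\frac32mx_1$ without taking that value. ∎

## 3. Two types of hidden ends

Start with labelled edges, each with two labelled ends of *type 1*. Give each vertex $v$ exactly $d_v$ slots, and place the ends in the slots by a uniform bijection. An end moved by rewiring becomes *type 2*. To delete an edge, move its infected end to a cemetery. Ends at susceptible vertices never move. We call them *hidden*.

Let $\mathcal F_t$ record, up to time $t$, the vertex states, the types of all ends, the positions of the non-hidden ends, and which edges have transmitted or broken.

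**Lemma 8.** Given $\mathcal F_t$, the hidden type 1 ends fill the slots of the susceptible vertices by a uniform bijection. Independently, the hidden type 2 ends lie at independent uniform susceptible vertices.

*Proof.* This holds at time $0$. The set of S–I edges is $\mathcal F_t$-measurable. So the rate at which a given edge transmits or breaks, or a given vertex recovers, does not depend on the hidden positions.

Recoveries and deletions reveal nothing about these positions. A rewiring produces either a non-hidden end or a hidden end at an independent uniform susceptible vertex. A transmission reveals the vertex carrying one specified hidden end, together with all ends at that vertex. Given this information, the remaining ends again have the stated law. ∎

We use the following adapted quantities.

- $S_d$ is the number of susceptible vertices of initial degree $d$. Put $S=\sum S_d$, $X=\sum dS_d$ and $Q=\sum d(d-1)S_d$.
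- $I$ is the number of infected vertices.
- $Y_j$ is the number of S–I edges whose hidden end has type $j$. Put $Y=Y_1+Y_2$.
- $W_{jl}$ is the number of hidden ends of type $j$ whose partner is hidden and has type $l$.
- $Z$ is the number of ordered pairs of distinct S–I edges with the same infected endpoint.

Suppose $S,X\ge\eta n$. By Lemma 8, two given hidden ends of types $j,l$ share a vertex with probability $\pi_{jl}+O(n^{-2})$, where
$$\pi_{11}=Q/X^2,\qquad\pi_{12}=\pi_{21}=\pi_{22}=1/S.$$
Three given hidden ends share a vertex with probability $O(n^{-2})$. Put $h_j=\lambda\sum_l\pi_{jl}Y_l$. To leading order, this is the rate at which the vertex carrying a given type $j$ end is infected through other ends. The drifts (compensator densities) are therefore
$$\begin{aligned}
S_d:&\quad-\lambda\,(dY_1/X+Y_2/S)\,S_d,\\
I:&\quad\lambda Y-\gamma I,\\
Y_j:&\quad-(K-aI/n+h_j)Y_j+\textstyle\sum_lW_{jl}h_l+O(Y/n),\\
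W_{jl}:&\quad-(h_j+h_l)W_{jl}+a(S/n)(Y_j\mathbf 1_{l=2}+Y_l\mathbf 1_{j=2})+O(Y/n).
\end{aligned}\tag7$$
Define the clocks $u_j=\int_0^t\lambda Y_j$ and $u=u_1+u_2$. Transmissions occur at rate $1$ in the clock $u$. Let $\zeta=u(\infty)$ be its value when $Y$ hits $0$. Put
$$L=\max_vd_v+\log n=n^{o(1)},\qquad R=n^{0.01}(1+u)^{1/2}.$$

Let $\vartheta$ be the first time at which one of the following happens:

- a non-susceptible vertex carries more than $L$ ends;
- the martingale part of one of $S_d$, $\sum_dd^rS_d$ $(0\le r\le3)$, $I$, $Y_j$, $W_{jl}$, $Z$ exceeds $R$ in absolute value.

Before $\vartheta$ we have $n-S=u+O(R)$, and hence $u<2n$.

**Lemma 9.** $\mathbb P(\vartheta<\infty)=O(n^{-10})$.

*Proof.* Each successive edge event is a transmission with probability $\lambda/(\lambda+\omega)$, independently. So there are at most $Cn$ rewirings, except with exponentially small probability. Their targets are independent and uniform. Hence the largest number $J$ of ends ever carried by one vertex exceeds $L$ with superpolynomially small probability. Since $J=O(n)$ always, $\mathbb EJ^r=O(L^r)$ for every $r$.

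All jumps of the listed processes are $O(J^3)$. Transmissions, breaks, and recoveries of vertices with an S–I edge have total rate at most $k$ in the clock $u$. Other recoveries affect only $I$, and their number is at most one more than the number of transmissions. The Burkholder–Davis–Gundy inequality now gives, for each of the martingales $N$,
$$\mathbb E\sup_{u\le v}|N|^{2r}\le C_rL^{6r}(1+v)^r.$$
Take $r$ large, apply Markov's inequality, and sum over dyadic $v\le4n$ and over the $n^{o(1)}$ martingales. ∎

## 4. The initial phase

In Sections 4 and 5 we allow $\lambda=\lambda_n$, converging to a limit that is at least $\lambda_c$. In formulas at finite $n$, the quantities $m,\mu_j,\nu,\beta$ are computed from the empirical degree law. Let
$$U=Y_1+(m/\nu)Y_2,\qquad g=(u+R)/n,\qquad E=u^2/n+R,\qquad c_n=\tfrac12\big((2+\chi)b-\mu_3/m^2\big).$$
Let $N$ be the martingale part of $U$. In the critical window, $c_n\to c_*:=\Delta/(2m)$.

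**Lemma 10.** There is $\varepsilon_0>0$ such that the following hold uniformly for $t<\vartheta$ and $u\le\varepsilon_0n$.

(i) The drift of $U$ is $\lambda\beta U+O(gY)$.

(ii) $U=U(0)+\beta u+c_nu^2/n+N+O\big((|\beta|+g)(|\beta|u+E)\big)$.

(iii) In the critical window, $\langle N\rangle=Vu+o(u+n^{2/3})$ for $u\le n^{3/4}$.

*Proof.* (i) While $S$ and $X$ exceed half their initial values, the drifts of $Y_j$, $W_{jl}$ and $\sum d^rS_d$ $(r\le3)$ are $O(Y)$, by (D). So these quantities stay within $O(u+R)$ of their initial values. For small $\varepsilon_0$ this persists for all $u\le\varepsilon_0n$. The equation for $I$ shows that $I$ and $\gamma\int I\,dt$ are also $O(u+R)$.

Consequently the matrix $B=W\pi$ satisfies
$$B=\begin{pmatrix}\nu&m\\0&0\end{pmatrix}+O(g),$$
and (i) follows from (7).

(ii) The equation for $Y_2$ gives $0\le Y_2=-ku_2+O(gu+R)$. Together with (i), this yields
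$$u_2=O(E),\qquad Y=O(|\beta|u+E).\tag8$$
Insert these bounds in (7) and integrate again. Up to errors $O(E)$,
$$S=n-u,\qquad X=mn-(\nu+1)u,\qquad Q=\mu_2n-(\mu_3/m+2\nu)u,$$
$$W_{11}=mn-2\nu u,\qquad W_{12}=W_{21}=bu,\qquad W_{22}=0.$$
Therefore, up to errors $O(E/n)$,
$$B_{11}=\nu+(b-\mu_3/m^2)\,u/n,\qquad(m/\nu)B_{21}=bu/n.$$
It follows that
$$dU=\Big[\beta+\Big(2b-\frac{\mu_3}{m^2}\Big)\frac un+\frac{bI}n+O\Big(\frac{E+Y}n\Big)\Big]du+O(|\beta|+g)\,du_2+dN.$$
If $\gamma=0$, then $I=u+O(R)$. If $\gamma>0$, then
$$\int\frac In\,du\le\frac\lambda n\,\sup Y\int I\,dt=O(g\sup Y),$$
with the supremum taken up to the current time. Now (8) gives (ii).

(iii) Consider a transmission through a type 1 end. The initial degree $d$ of the new infective is size-biased among the susceptibles. Call the transmission *clean* if it creates exactly $d-1$ S–I edges, all of type 1, and destroys only the transmitting one.

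The quantities $X-W_{11}$ and $W_{21}+W_{22}+Y_2$ are $O(gn)$, and a loop at the new infective has probability $O(L^2/n)$. So by Lemma 8,
$$\text{a type 1 transmission is clean with probability }1-O(Lg).\tag9$$
At any transmission, the number of ends at the new infective has conditional $r$th moment $O(L^r)$.

In the range of (iii) we have $g=O(n^{-1/4})$, and $u_2,Y=O(n^{1/2})$ by (8). Hence type 2 edges contribute $o(n^{2/3})$ to $\langle N\rangle$. By Cauchy–Schwarz, unclean transmissions contribute $o(u)$. Up to $o(u+n^{2/3})$, the remaining contributions are:

- $(\mu_3/m-\nu+1)u$ from transmissions, since the jump is $d-2$;
- $(\omega/\lambda)u$ from breaks;
- $\gamma\int(Y+Z)\,dt$ from recoveries.

A pair counted by $Z$ is destroyed at rate $2\lambda+2\omega+\gamma+O(Y/n)$. A clean transmission creates $(d-1)(d-2)$ pairs, and rewiring creates pairs at rate $O(Y^2/n)$. Other transmissions are negligible as before. Since $Z\le LY$, integrating the equation for $Z$ gives
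$$(2K-\gamma)\int Z\,dt=(\mu_3/m)\,u+o(u+n^{2/3}).$$
Add the three contributions and use $(\omega+\gamma)/\lambda\to\nu-1$. ∎

## 5. The probability of take-off

Fix a sufficiently small $\varepsilon_1\in(0,\varepsilon_0)$. Let $T_1$ be the time at which $u$ reaches $\varepsilon_1n$. Define the take-off event
$$\mathcal T_n=\{T_1<\vartheta,\text{ and }U\ge\varepsilon_1u^2/n\text{ whenever }n^{0.7}\le u\le\varepsilon_1n\}.$$
It belongs to $\mathcal F_{T_1}$, and $\mathcal T_n\subset\mathcal O_n$ for large $n$.

**Lemma 11.** Fix $\lambda>\lambda_c$. Then $\mathbb P(\mathcal T_n)\to p_{\rm out}$. Also $\mathbb P(\Lambda_n\ge v_n)\to p_{\rm out}$ whenever $v_n\to\infty$ and $v_n\le n^{3/4}$.

*Proof.* By (9), with probability $1-o(1)$, all transmissions up to the $\lceil n^{0.04}\rceil$th infection are clean, and no edge is rewired to an infected vertex in that period. The degrees of these infectives can be coupled with independent size-biased degrees, with total error $o(1)$.

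So during this period the epidemic agrees with the tree epidemic for the empirical degree law. The offspring laws of that branching process converge to those of the limiting one, whose mean after the first generation is $\nu/k>1$. Hence $\mathbb P(\Lambda_n\ge v_n)\to p_{\rm out}$ when $v_n\to\infty$ and $v_n\le n^{0.04}$.

On $\{\vartheta=\infty\}$, Lemma 10(i) gives $U\ge\eta u-CR\ge\eta u/2$ whenever $n^{0.03}\le u\le\varepsilon_1n$. Since $U=0$ when $u=\zeta$, on this event $\Lambda_n\ge n^{0.04}$ implies $\mathcal T_n$. ∎

**Lemma 12.** In case (a) of Theorem 3, both $n^{1/3}\mathbb P(\mathcal T_n)$ and $n^{1/3}\mathbb P(\mathcal O_n)$ converge to the stated constant. In case (b), $\mathbb P(\mathcal O_n)=o(n^{-1/3})$. In both cases $\mathbb P(\Lambda_n\ge n^{1/2})=O(n^{-1/6})$.

*Proof.* Put $\ell=n^{1/3}$, so that $\ell\beta\to\nu w$.

*Step 1: optional stopping.* Fix a small $\delta>0$. Let $T$ be the first time that $U=0$, $U\ge\delta\ell$ or $u=\delta\ell^2$, or let $T=\vartheta$ if that is earlier. Since $U=O(n)$ always, the event $T=\vartheta$ is negligible in the moments below.

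Before $T$ the drift of $U$ is $O(Y/\ell)$. Breaks and recoveries give $d\langle N\rangle\ge\eta\,du$. Optional stopping for $U$ and $U^2$ yields
$$|\mathbb EU_T-\mathbb EU(0)|\le C\,\mathbb Eu_T/\ell,\qquad(\eta-C\delta)\,\mathbb Eu_T\le\mathbb EU_T^2\le(\delta\ell+CL)\,\mathbb EU_T+o(1).$$
The constants do not depend on $\delta$. As $\mathbb EU(0)\to m$, we obtain
$$\mathbb EU_T=m+O(\delta)+o(1),\qquad\mathbb Eu_T\le C\delta\ell.\tag{10}$$
Let $\mathcal B=\{U_T>0\}$. By (10), Markov's inequality and the bound $U_T\le\delta\ell+CL$ on $\{T<\vartheta\}$,
$$\eta\le\ell\,\mathbb P(\mathcal B)\le C/\delta.$$
Off $\mathcal B$ we have $\zeta=u_T$. So (10) also gives $\mathbb P(\Lambda_n\ge n^{1/2})=O(n^{-1/6})$.

*Step 2: diffusion limit.* Condition on $\mathcal B$. Then $\vartheta=\infty$ with probability $1-O(n^{-9})$, and $N$ remains a martingale after $T$. Pass to a subsequence along which $(U_T/\ell,\,u_T/\ell^2)$ converges in law to some $(y,t_0)\in[0,\delta]^2$.

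View $N$ in the clock $u$, and continue it after $\zeta$ by an independent Brownian motion with variance $V$. We apply the martingale central limit theorem [7, Theorem 7.1.4]. Its hypotheses are convergence of the bracket, given by Lemma 10(iii), and a maximal rescaled jump tending to $0$ in $L^2$, given by $L=o(\ell)$. Thus
$$\ell^{-1}\big(N(u_T+t\ell^2)-N(u_T)\big)\Rightarrow\sqrt V\,\mathsf B_t.$$
The same holds after conditioning on any $\mathcal F_T$-events whose conditional probability is bounded below. So $\mathsf B$ is independent of $(y,t_0)$.

The error in Lemma 10(ii) is at most
$$(Cu/n+o(1))(\ell+u^2/n).\tag{11}$$
Indeed, $|\beta|u$ and $n^{-0.01}R$ are $O(\ell+u^2/n)$, and $R=o(u^2/n)$ for $u\ge n^{0.7}$. Hence, until absorption, $U(u_T+t\ell^2)/\ell$ is within $o(1)$ of a process converging to
$$\Xi_t=y+(\nu w+2c_*t_0)\,t+c_*t^2+\sqrt V\,\mathsf B_t.$$
The minimum of $\Xi$ on $[0,t_1]$ is almost surely nonzero. Therefore
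$$\mathbb P(\zeta>u_T+t_1\ell^2\mid\mathcal B)\to\mathbb P(\Xi>0\text{ on }[0,t_1]).\tag{12}$$
On $\{\vartheta=\infty\}$, the event $\mathcal O_n$ implies $\zeta\ge n^{3/4}/2$. In case (b), $\Xi$ hits $0$ almost surely. Letting $t_1\to\infty$ then gives $\mathbb P(\mathcal O_n)=o(1/\ell)$.

*Step 3: escape when $\Delta>0$.* Let $v=2^jt_1\ell^2\le n^{0.7}$ with $j\ge0$. By Lemma 10(iii), $\langle N\rangle\le Cv$ for $u\le2v$ before $\vartheta$. Doob's inequality gives
$$\mathbb P\Big(\sup_{u_T\le u\le2v}|N(u)-N(u_T)|>\frac{c_*v^2}{4n},\ \vartheta=\infty\ \Big|\ \mathcal B\Big)\le\frac{Cn^2}{v^3}.$$
These bounds sum to $O(t_1^{-3})$. For $u\ge n^{0.7}$ we have $N=O(R)=o(u^2/n)$.

Take $t_1$ large, and recall that $\varepsilon_1$ is small. Outside an event of conditional probability $O(t_1^{-3})+o(1)$, Lemma 10(ii) and (11) give
$$U\ge c_*u^2/(2n)\qquad\text{for }t_1\ell^2\le u\le\min(\zeta,\varepsilon_1n).$$
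Then $\zeta>u_T+t_1\ell^2$ implies $\mathcal T_n$. By (12), both $\mathbb P(\mathcal T_n\mid\mathcal B)$ and $\mathbb P(\mathcal O_n\mid\mathcal B)$ converge to $\mathbb E\Psi(y,t_0)$. Here $\Psi(y,t_0)$ is the probability, given $(y,t_0)$, that $\Xi$ stays positive forever.

*Step 4: the constant.* The function $\Psi$ is increasing in $t_0$. Brownian scaling and the continuity of $\kappa$ therefore give $\Psi(y,t_0)=(\kappa_0+o_\delta(1))\,y$, uniformly on $[0,\delta]^2$ as $\delta\downarrow0$, where
$$\kappa_0=(c_*/V^2)^{1/3}\,\kappa\big(\tfrac12\nu w\,(c_*V)^{-1/3}\big).$$
By (10), $\ell\,\mathbb P(\mathcal B)\,\mathbb Ey=m+O(\delta)+o(1)$. So every limit point of $\ell\,\mathbb P(\mathcal T_n)$ or $\ell\,\mathbb P(\mathcal O_n)$ equals $m\kappa_0+o_\delta(1)$. Let $\delta\downarrow0$. The number $m\kappa_0$ is the constant in Theorem 3. ∎

## 6. From take-off to extinction

Suppose that $\lambda>\lambda_c$ is fixed, or that we are in case (a) of Theorem 3. We use (1) with the limiting parameters.

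**Lemma 13.** Let $\theta=1-x$. Uniformly on $\mathcal T_n\cap\{\vartheta=\infty\}$, and locally uniformly in $t$,
$$n^{-1}(S,X,Q,W_{jl},Y_j,I)(T_1+t)\to(s,\ \theta\sigma_1,\ \theta^2H_{11},\ A_{jl}\sigma_j\sigma_l,\ \sigma_jq_j,\ i)(t).$$
The right side is evaluated on the outbreak orbit, normalised by $s=1-\varepsilon_1$ at time $0$.

*Proof.* Stop when $\min(S,X)<\eta n$. Define a random $z=(1-\theta,\xi)$ by
$$\theta=\exp\Big(-\int_0^t\lambda Y_1/X\Big),\qquad\xi=\int_0^t\lambda Y_2/S.$$
Since $u<2n$, both $1/\theta$ and $\xi$ are bounded. For the same reason, terms $o(Y/n)$ integrate to $o(1)$ over the whole time axis.

We use an elementary bound, which follows by integration by parts. If $D(t)=D(0)-\int_0^t\phi D+e(t)$ with $\phi\ge0$, then $|D|\le|D(0)|+2\sup|e|$.

Apply it first to $D=S_d/n-p_d\theta^de^{-\xi}$. By (7), $D=o(1)$ uniformly in time. Summing over $d$ with the help of (D), we get
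$$n^{-1}(S,X,Q)=(s,\theta\sigma_1,\theta^2H_{11})+o(1).$$
Put $q_j=Y_j/(n\sigma_j)$. Then
$$z'=\lambda q+o(Y/n),\qquad h_j=\lambda(Hq)_j/\sigma_j+o(Y/n)=-\sigma_j'/\sigma_j+o(Y/n).$$
Up to errors $o(Y/n)$, we have $A_{11}'=0$, $A_{12}'=aq_1$ and $A_{22}'=2aq_2$. So $A_{jl}\sigma_j\sigma_l$ satisfies the same linear equation as $W_{jl}/n$, up to such errors. The elementary bound gives
$$W_{jl}/n=A_{jl}\sigma_j\sigma_l+o(1).$$

Now take any sequence of sample paths in the stated events. Shift them by $T_1$, and extend them as constants before the epidemic starts. By (7) and the Arzelà–Ascoli theorem, $(z,Y_j/n,I/n)$ has locally uniform subsequential limits $(z,y_j,i)$. Up to the limit of the stopping times, any such limit satisfies
$$y_j'=-(K-ai)\,y_j+(\sigma_j'/\sigma_j)\,y_j+\lambda\sigma_j(AHq)_j,\qquad q_j=y_j/\sigma_j.$$
Together with the equations for $z$ and $i$, this is (1).

On $\mathcal T_n$ we have $du/dt\ge u^2/(Cn)$ for $n^{0.7}\le u\le\varepsilon_1n$. Hence $u(T_1-t)/n\le\max(C/t,\,n^{-0.3})$. Before $T_1$, the quantities $z$, $Y/n$ and $I/n$ are $O(g)$. So the limit tends to $0$ at $-\infty$. It also has $q\ge0$, and $s=1-\varepsilon_1$ at time $0$. By Proposition 7 it is the outbreak orbit.

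Finally, $s$ and $\theta\sigma_1$ are bounded below along the orbit up to any finite time $t_1$. So for small $\eta$ the stopping does not occur before $T_1+t_1$. ∎

**Proofs of Theorems 1 and 3.** By Lemmas 9, 11 and 12, conditioning on $\mathcal O_n$ is asymptotically equivalent to conditioning on $\mathcal T_n$. Under this conditioning, $\vartheta=\infty$ with high probability. Lemma 13 gives the trajectory limit and the bound $\Lambda_n/n\ge\tau-o_{\mathbb P}(1)$. It remains to prove the upper bound in the nondegenerate case.

If $x^*=1$, then $\tau=1$ by Lemma 6 and there is nothing to prove. Suppose $x^*<1$. At the terminal values in Lemma 13,
$$W\pi=\operatorname{diag}(\sigma)\,M(z^*)\operatorname{diag}(\sigma)^{-1}.$$
This matrix has spectral radius less than $k-bi^*$. By (7), there are a positive vector $\mathbf c$ and a $\delta_0>0$ with the following property. The drift of $\mathbf c_1Y_1+\mathbf c_2Y_2$ is at most $-\eta Y$ whenever $n^{-1}(S,X,Q,W)$ is within $\delta_0$ of its terminal value and $I/n\le i^*+\delta_0$.

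Given a small $\delta>0$, choose $t_1$ so that the limit in Lemma 13 at time $t_1$ is within $\delta$ of its terminal value. Run the process from $T_1+t_1$ until $Y=0$, or $u$ has increased by $\sqrt\delta\,n$, or $\vartheta$ occurs. During this period $S,X,Q,W$ change by at most $C\sqrt\delta\,n+o(n)$, and $I$ increases by at most that amount. So the drift bound holds throughout.

By optional stopping, the expected increase of $u$ is at most $C\delta n+o(n)$. Thus, with probability at least $1-C\sqrt\delta-o(1)$, the epidemic ends after at most $\sqrt\delta\,n+o(n)$ further infections. Let $\delta\downarrow0$. ∎

## 7. Simple graphs and Erdős–Rényi graphs

**The two variants.** Suppose the degree law and its second moment converge. Then the configuration multigraph is simple with probability tending to $e^{-\nu/2-\nu^2/4}>0$ [9, Theorem 7.12].

Call a rewiring *forbidden* if its target is an endpoint of the edge. The model with $n-2$ permitted targets has density
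$$\mathbf 1\{\text{no forbidden rewiring}\}\,\big(n/(n-2)\big)^{\#\text{rewirings}}$$
with respect to ours. In each variant there are at most $Cn$ rewirings, except with exponentially small probability. So events of probability $o(1)$, or $o(n^{-1/3})$, keep that property in the variants. It remains to show that the asymptotics of $\mathbb P(\mathcal O_n)$ are unchanged.

For this, reveal the original neighbours of each vertex when it is infected. Call a *defect* either a forbidden rewiring or the discovery of a loop or multiple edge of the initial graph. From one infection to the next, a defect has conditional probability $O(L^3/n)$, up to the time $T_2$ of the $\lceil n^{3/4}\rceil$th infection. So a defect by time $T_2$ has probability $o(1)$. In the critical window, split at the $\lceil n^{1/2}\rceil$th infection and use Lemma 12. The bound improves to
$$O(L^3n^{-1/2})+O(n^{-1/6})\,O(L^3n^{-1/4})=o(n^{-1/3}).$$

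On $\mathcal O_n$ without defects, the density at time $T_2$ is $1+o(1)$, apart from an event of superpolynomially small probability. The initial graph is then simple exactly when its unrevealed part is. That part is a configuration model from which only $n^{3/4+o(1)}$ half-edges have been removed. It is therefore simple with the same limiting probability. This proves the claim.

**Proof of Corollary 4.** Given its degrees, $G(n,\mu/n)$ is a uniform simple graph. Outside an event of probability $o(n^{-1/3})$, its empirical degree law has a bounded exponential moment, converges to Poisson$(\mu)$, and satisfies $\nu_n=\mu+O(n^{-0.4})$; see [4, Section 1.2, Example 2]. Our theorems hold along every such deterministic sequence of degree sequences, hence uniformly over them. At $\lambda_c$ they apply with $w=0$.

It remains to verify nondegeneracy. For the Poisson law, $s=e^{-\mu x-\xi}$ and $H=s\,(\mu,1)^{\mathsf T}(\mu,1)$. So $(\mu,1)$ is a left Perron vector of $M$ at every $z$, and
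$$\Gamma=\Gamma(s)=s(\mu-2b\log s)-k+\chi b(1-s).$$
This function is concave in $s$, and $\Gamma(1)=\beta\ge0$. If $\Gamma(s(z^*))\ge0$, then $\Gamma\ge0$ along the entire orbit. Since $i\ge\chi(1-s)$, equation (1) would give
$$(\mu\varphi+\psi)'\ge\lambda\,\Gamma\,(\mu\varphi+\psi)\ge0.$$
This contradicts $q\to0$. So $\lambda$ is nondegenerate whenever the outbreak orbit exists, and both parts follow.

Finally, $(s,\ i,\ \sigma\cdot q,\ -bs^2\log s)$ solves the four equations of Ball and Britton. Parametrised by $1-s$, it is the unique solution with zero initial condition of [5, Theorem 1.2]. So $\tau(\lambda)$ is the conjectured final size, denoted $t_*$ in [5]. ∎
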